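\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,allcolors=blue,hypertexnames=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assu}{Assumption}
\newenvironment{thmbis}[1]
 {\renewcommand{\thethm}{\ref{#1}$'$}\addtocounter{thm}{-1}\begin{thm}}
 {\end{thm}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tp}{^{\mathrm{T}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Convergence of the Deep BSDE Method\\ without Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
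\maketitle

\begin{abstract}
Known a posteriori estimates for the deep BSDE method require weak coupling, monotonicity, or a smooth solution of the associated PDE. This article identifies the condition that is really needed. For Lipschitz forward-backward stochastic differential equations whose diffusion coefficient does not depend on $Z$, the objective function controls the error, uniformly in the starting point, if and only if the equation has a Lipschitz decoupling field. The estimate has the optimal order and a dimension-free constant, and it extends to fully coupled equations. The smallness conditions in the upper bound of Han and Long for the minimized objective function are removed as well. Finally, for coefficients that do not depend on $Z$, the decoupling field can be computed at cost $O(\eps^{-4-\eta})$ and represented by networks of polynomial size, even when the diffusion coefficient depends on the solution.
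\end{abstract}

\section{Introduction}
Forward-backward stochastic differential equations (FBSDEs) express the optimality conditions of stochastic control and represent solutions of quasilinear parabolic partial differential equations (PDEs). When the dimension is too large for a mesh, a common choice is the deep BSDE method \cite{EHJ,HJE}. It runs both equations forward in time, with neural networks in place of the unknown initial value and the unknown integrand, and it trains the networks to meet the terminal condition. The terminal mismatch is all that the user observes, which raises three questions. Does a small mismatch imply a small error? Can the mismatch be made small? How large must the networks be?

Bender and Steiner \cite{BS} answered the first question for decoupled equations. Han and Long \cite{HL} answered the first two for forward equations that depend on $Y$, assuming a short horizon, weak coupling, or strong dissipativity, and they left the third open. Later work has moved in three directions. Negyesi, Huang, and Oosterlee \cite{NHO} allow $Z$ in the drift but keep smallness conditions; see also \cite{CLX}. Reisinger, Stockinger, and Zhang \cite{RSZ} and X.~Zhang \cite{XZ} treat fully coupled equations under the monotonicity conditions of \cite{PW}. The bound in \cite{RSZ}, which also covers McKean--Vlasov equations, contains a modulus of path regularity, and the constant in \cite{XZ} depends on moments of the numerical solution. Lastly, Jiang and Li \cite{JL} and Bender and Flierl \cite{BF} replace smallness by smoothness.

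The result of \cite{BF} is the closest to ours. It allows strong coupling through $Y$, and through $Z$ in the drift. It needs bounded forward coefficients, uniform ellipticity, and a classical solution with bounded H\"older second derivatives. It also needs bounded Lipschitz networks, and its constants grow exponentially with their bounds. On the negative side, the experiments in \cite{AAO} show that the mismatch can be small while the computed solution is wrong. For the third question, polynomial bounds are known for semilinear PDEs and decoupled FBSDEs \cite{HJKN1,HJKN2,HN,NNW}. We know of none when the diffusion coefficient depends on the solution.

In this article we replace smallness, monotonicity, and smoothness by a single hypothesis, the existence of a Lipschitz decoupling field. Theorem~\ref{thm:1} gives the a posteriori estimate under this hypothesis, for arbitrary networks, and shows that the hypothesis is necessary. Theorem~\ref{thm:2} bounds the objective function without the smallness conditions of \cite{HL}. Its proof includes an $L^2$-regularity estimate of order $h$ for fully coupled equations with merely Lipschitz coefficients. Theorem~\ref{thm:3} addresses the third question for coefficients that do not depend on $Z$.

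Section 2 describes the scheme and the results, and section 3 collects the assumptions. Sections 4, 5, and 6 prove the three theorems. The examples in section 7 show that unique solvability is not enough and that the order $h$ is optimal.

\section{A Numerical Scheme for Fully Coupled FBSDEs and Main Results}
Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$. Let $\{\cF_t\}$ be the augmented filtration generated by $W$ and an independent $\sigma$-algebra $\cF_0$, and let $\xi\in L^2(\cF_0)$. We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\|\zeta\|_{s,t}^2=\int_s^t\|\zeta_r\|^2\rd r$, and $E_t=E[\,\cdot\,|\cF_t]$. Consider
\begin{equation}\label{eq:fbsde}
\begin{dcases}
\rd X_t=b(t,\Theta_t)\,\rd t+\sigma(t,\Theta_t)\,\rd W_t, & X_0=\xi,\\
\rd Y_t=-f(t,\Theta_t)\,\rd t+Z_t\,\rd W_t, & Y_T=g(X_T),
\end{dcases}
\end{equation}
where $\Theta=(X,Y,Z)$ takes values in $\R^m\times\R^n\times\R^{n\times d}$ and the coefficients are deterministic. Solutions are always adapted and square-integrable.

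Let $h=T/N$, $t_i=ih$, and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$. The scheme starts from $X_0^\pi=\xi$ and sets
\begin{equation}\label{eq:scheme}
\begin{dcases}
X^\pi_{t_{i+1}}=X^\pi_{t_i}+b(t_i,\Theta^\pi_{t_i})h+\sigma(t_i,\Theta^\pi_{t_i})\Delta W_i,\\
Y^\pi_{t_{i+1}}=Y^\pi_{t_i}-f(t_i,\Theta^\pi_{t_i})h+Z^\pi_{t_i}\Delta W_i.
\end{dcases}
\end{equation}
An \emph{adapted control} is any choice of $Y_0^\pi\in L^2(\cF_0)$ and $Z^\pi_{t_i}\in L^2(\cF_{t_i})$. A \emph{feedback control} has the form $Y_0^\pi=\mu_0(\xi)$, $Z^\pi_{t_i}=\phi_i(X^\pi_{t_i},Y^\pi_{t_i})$, with measurable functions of linear growth. It is a \emph{network control} if these functions are networks. A network is a finite acyclic graph of affine and ReLU units, and its size is its number of nodes and edges. The objective function and the error are
\[
F^\pi=\|g(X_T^\pi)-Y_T^\pi\|^2,\qquad
\cE^\pi=\sup_{t\le T}\big(\|X_t-\hat X_t\|^2+\|Y_t-\hat Y_t\|^2\big)+\|Z-\hat Z\|_{0,T}^2,
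\]
where $\hat\Theta_t=\Theta^\pi_{t_i}$ on $[t_i,t_{i+1})$ and $(\hat X_T,\hat Y_T)=(X^\pi_T,Y^\pi_T)$. We also put $\tilde Z_{t_i}=h^{-1}E_{t_i}\int_{t_i}^{t_{i+1}}Z_r\,\rd r$.

Following \cite{MWZZ,FI}, we call $u$ a \emph{Lipschitz decoupling field} on $[s_0,T]$, with constant $L$, if the following hold. First, $u(T,\cdot)=g$ and every $u(t,\cdot)$ is $L$-Lipschitz. Second, for all $s\in[s_0,T]$ and $\chi\in L^2(\cF_s)$, the FBSDE on $[s,T]$ with $X_s=\chi$ has a solution with $Y_t=u(t,X_t)$ for all $t$.

Here are the results in short form. The precise versions are Theorems \ref{thm:1p}, \ref{thm:2p}, and \ref{thm:3p}. The quantity $\Lambda$ measures the size of the data, and $C$ does not depend on $h$, on the dimensions, or on the control.

\begin{thm}\label{thm:1}
Suppose there is a Lipschitz decoupling field and $\sigma$ depends on $z$ in a way compatible with it. Then, for small $h$, every adapted control satisfies
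\[
C^{-1}F^\pi\le\cE^\pi\le C(\Lambda^2h+F^\pi).
\]
If $\sigma$ does not depend on $z$, compatibility is automatic, and the upper bound holds uniformly in the starting point only if there is a Lipschitz decoupling field.
\end{thm}

\begin{thm}\label{thm:2}
Suppose $n=1$ and there is a Lipschitz decoupling field whose constant, multiplied by the Lipschitz constant of $\sigma$ in $z$, is less than one. Then $F^\pi$ is at most a constant times the sum of $\Lambda^2h$ and the approximation errors of the networks. Its infimum over network controls is at most $C\Lambda^2h$.
\end{thm}

\begin{thm}\label{thm:3}
Suppose $b,\sigma,f$ do not depend on $z$ and there is a Lipschitz decoupling field $u$. Then, for every $\eta>0$, $u(s,x)$ can be computed to relative accuracy $\eps$ with $C_\eta\eps^{-4-\eta}$ coefficient evaluations and vector operations. If the coefficients can be approximated by networks of polynomial size, so can $u(s,\cdot)$. If moreover $n=1$ and $Z$ is a Lipschitz function of $X$, networks of polynomial size achieve $F^\pi+\cE^\pi\le C\Lambda^2h$.
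\end{thm}

The setting of \cite{HL} has $n=1$ and $b,\sigma$ independent of $z$, so Theorems \ref{thm:1} and \ref{thm:2} contain it. Theorem~\ref{thm:3} is only a partial answer to the third question: we do not obtain polynomial bounds for coefficients that depend on $z$, and we do not remove the hypothesis on $Z$ from its last sentence. None of the theorems concerns the convergence of the optimizer.

\section{Preliminaries}
\begin{assu}\label{a1}
There are $K,\kappa\ge1$ such that, for $\varphi\in\{b,\sigma,f\}$,
\[
|\varphi(t,x,y,z)-\varphi(t',x',y',z')|\le K\big(\kappa|t-t'|^{1/2}+|x-x'|+|y-y'|+|z-z'|\big)
\]
and $|\varphi(t,0,0,0)|\le K\kappa$. Moreover, $g$ is $K$-Lipschitz and $|g(0)|\le K\kappa$.
\end{assu}

\begin{assu}\label{a2}
There is a Lipschitz decoupling field $u$ on $[0,T]$ with constant $L\le K$.
\end{assu}

\begin{assu}\label{a3}
There is a quadratic form $\cQ$ on $\R^m\times\R^n$, with $|\cQ(x,y)|\le K^2(|x|^2+|y|^2)$ and $\cQ(0,y)\ge0$, such that for all values of the arguments
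\begin{gather*}
\cQ\big(x-x',u(t,x)-u(t,x')\big)\le0,\\
\sum_{j=1}^d\cQ\big(\sigma^j(t,x,y,z)-\sigma^j(t,x,y,z'),\,z^j-z'^j\big)\ge K^{-1}|z-z'|^2.
\end{gather*}
Here the superscript $j$ denotes the $j$-th column.
\end{assu}

We write $\ell\le K$ for the Lipschitz constant of $\sigma$ in $z$, and $\Lambda=\kappa+\|\xi\|$. Unless stated otherwise, the positive constants $C$, $h_0$, and $\tau_0$ depend only on $K$ and $T$, and they may change from line to line. They do not depend on $\kappa$, which absorbs the growth of the data with the dimension. For example, $\sigma=I_d$ is allowed with $\kappa=\sqrt d$.

\begin{rem}
Assumption \ref{a2} holds, for a suitable $K$, under the weak coupling conditions of \cite{BZ,HL}, under the nondegeneracy conditions of \cite{De}, in the setting of \cite{BF}, and under the monotonicity conditions of \cite{PW}.

Assumption \ref{a3} holds with $\cQ=|y|^2-L^2|x|^2$ as soon as
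\begin{equation}\label{eq:gain}
L\ell\le1-1/K.
\end{equation}
In particular, it is no restriction if $\sigma$ does not depend on $z$. It also covers the monotone case, with the matrix $\Gamma$ of \cite{PW}. There It\^o's formula gives $\langle u(t,x)-u(t,x'),\Gamma(x-x')\rangle\ge0$. If the monotonicity is strict in $z$, take $\cQ=-\langle y,\Gamma x\rangle$. Otherwise it is strict in $x$ and in the terminal condition, the last inequality holds with right side $c|x-x'|^2$, and one adds a small multiple of $|y|^2$ to $\cQ$.

Some condition on the dependence on $z$ is needed. The equation $\rd X=\rd Y=Z\,\rd W$, $Y_T=X_T$ has the decoupling field $u(t,x)=x$, yet every $Z$ gives a solution.
\end{rem}

We use the classical local theory, which goes back to Antonelli \cite{An}, in the following form; see \cite[Theorem 1 and its proof]{FI}. The constant $L'$ results from It\^o's formula for $|Y-Y'|^2-L^2|X-X'|^2$ along two solutions.

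\begin{thm}\label{thm:local}
Consider an FBSDE with possibly random, progressively measurable coefficients that are $K$-Lipschitz and bounded at the origin. Suppose $\sigma$ is $\ell$-Lipschitz in $z$ and the terminal function, also possibly random, is $L$-Lipschitz and bounded at the origin. Let $L'>L$ satisfy $L'\ell<1$. There is $\tau_0>0$, depending only on upper bounds for $K,L$ and lower bounds for $L'-L$ and $1-L'\ell$, with the following property. On any interval of length at most $\tau_0$, the FBSDE has a unique solution for each square-integrable initial value, and it has a decoupling field with Lipschitz constant $L'$. The field is deterministic if the data are.
\end{thm}

An adapted square-integrable triple $\Theta'$ is an \emph{approximate solution} with \emph{residual} $\rho=|\rho^b|+|\rho^\sigma|+|\rho^f|$ if
\[
\rd X'=(b(r,\Theta')+\rho^b)\,\rd r+(\sigma(r,\Theta')+\rho^\sigma)\,\rd W,\qquad
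\rd Y'=-(f(r,\Theta')+\rho^f)\,\rd r+Z'\,\rd W.
\]
No terminal condition is imposed. Given a second approximate solution $\Theta$ with zero residual, we put
\[
\delta\Theta=\Theta'-\Theta,\qquad S_{s,t}=\Big\|\sup_{s\le r\le t}(|\delta X_r|+|\delta Y_r|)\Big\|,\qquad I_{s,t}=\|\delta Z\|_{s,t}.
\]
Let $\tau=t-s$. Under Assumption \ref{a1} alone, It\^o's isometry and the inequalities of Cauchy--Schwarz, Doob, and Gr\"onwall give
\begin{gather}
S_{s,t}\le C\big(\|\delta X_s\|+\|\delta Y_s\|+I_{s,t}+\|\rho\|_{s,t}\big),\label{eq:fwd}\\
\|\delta X_t\|\le\|\delta X_s\|+\ell I_{s,t}+C\sqrt\tau\,(S_{s,t}+I_{s,t})+C\|\rho\|_{s,t},\label{eq:fwdX}\\
\Big\|\int_s^t\big(f(r,\Theta'_r)+\rho^f_r-f(r,\Theta_r)\big)\rd r\Big\|\le C\sqrt\tau\,\big(S_{s,t}+I_{s,t}+\|\rho\|_{s,t}\big).\label{eq:fwdf}
\end{gather}

\section{A Posteriori Estimation of the Error and Its Converse}
The proof in \cite{HL} compares the output of \eqref{eq:scheme} with the solution of a discretized FBSDE. We compare it with the exact solution directly, as in \cite{XZ}, so no discrete FBSDE has to be solved. The main tool is the following stability estimate. Passing from short intervals to long ones through a Lipschitz field is the method of \cite{De,MWZZ}, and the use of a quadratic form comes from \cite{PW}.

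\begin{lem}\label{lem:stab}
Let Assumptions \ref{a1}--\ref{a3} hold. Let $\Theta$ be a solution on $[s,T]$ with $Y=u(\cdot,X)$, and let $\Theta'$ be an approximate solution. Then
\[
S_{s,T}+I_{s,T}\le C\big(\|\delta X_s\|+\|Y'_T-g(X'_T)\|+\|\rho\|_{s,T}\big).
\]
In particular, solutions are unique.
\end{lem}

\begin{proof}
Put $e_r=Y'_r-u(r,X'_r)$. First consider an interval $[s,t]$ of length $\tau$. Write $S=S_{s,t}$, $I=I_{s,t}$, and $D=\|\delta X_s\|+\|e_t\|+\|\rho\|_{s,t}$.

Take $E_s$ in the equation for $\delta Y$ and use $|\delta Y_t|\le L|\delta X_t|+|e_t|$. By \eqref{eq:fwdX} and \eqref{eq:fwdf}, $\|\delta Y_s\|\le C(D+I+\sqrt\tau S)$. For small $\tau$, \eqref{eq:fwd} then gives
\begin{equation}\label{eq:S}
S\le C(D+I).
\end{equation}

Next apply It\^o's formula to $\cQ(\delta X,\delta Y)$. The diffusion coefficient of $\delta X$ differs from $\sigma(r,X,Y,Z')-\sigma(r,X,Y,Z)$ by at most $K(|\delta X|+|\delta Y|)+\rho$. By Assumption \ref{a3} and Young's inequality, the drift of $\cQ(\delta X,\delta Y)$ is therefore at least
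\[
(2K)^{-1}|\delta Z|^2-C\big(|\delta X|^2+|\delta Y|^2+\rho^2\big).
\]
At the right endpoint, $\delta Y_t=u(t,X'_t)-u(t,X_t)+e_t$, so $\cQ(\delta X_t,\delta Y_t)\le C|e_t|(|\delta X_t|+|e_t|)$. At the left endpoint, $\cQ(0,\delta Y_s)\ge0$ gives $-\cQ(\delta X_s,\delta Y_s)\le C|\delta X_s|(|\delta X_s|+|\delta Y_s|)$. Taking expectations, we get $I^2\le C(\tau S^2+DS+D^2)$. Together with \eqref{eq:S}, this shows that
\begin{equation}\label{eq:short}
S_{s,t}+I_{s,t}\le C\big(\|\delta X_s\|+\|e_t\|+\|\rho\|_{s,t}\big)\qquad\text{if }t-s\le\tau_0.
\end{equation}

Now choose $s=s_0<\dots<s_J=T$ with steps at most $\tau_0$ and $J\le T/\tau_0+1$. Apply \eqref{eq:short} on $[s_j,s_{j+1}]$, with $\Theta$ replaced by the solution started from $X'_{s_j}$ at time $s_j$. For that solution $\delta X_{s_j}=0$ and $\delta Y_{s_j}=e_{s_j}$. Hence $\|e_{s_j}\|\le C(\|e_{s_{j+1}}\|+\|\rho\|_{s,T})$, and backward induction gives
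\[
\max_j\|e_{s_j}\|\le C(\|e_T\|+\|\rho\|_{s,T}).
\]
Finally, apply \eqref{eq:short} with the original $\Theta$ on each interval in turn, from left to right.
\end{proof}

\begin{lem}\label{lem:mom}
Let Assumptions \ref{a1}--\ref{a3} hold, let $\Theta$ be the solution on $[s,T]$ with $X_s=\chi$, and put $w=\kappa+\|\chi\|$. Then
\[
\Big\|\sup_r(|X_r|+|Y_r|)\Big\|+\|Z\|_{s,T}\le Cw,\qquad \|X_t-X_r\|+\|Y_t-Y_r\|\le Cw\,|t-r|^{1/2}.
\]
In particular, $|u(t,x)|\le C(\kappa+|x|)$.
\end{lem}

\begin{proof}
For the first bound, apply Lemma \ref{lem:stab} to $\Theta'=0$, whose residual is at most $3K\kappa$. The bound on $u$ is the case of a deterministic $\chi$.

For the second bound, let $r<t$. Let $\Theta'$ equal $(X_r,u(t,X_r),0)$ on $[r,t]$, and afterwards let it be the solution started from $X_r$ at time $t$. This is an approximate solution on $[r,T]$ that meets the terminal condition and has $\|\rho\|_{r,T}\le Cw\sqrt{t-r}$. Apply Lemma \ref{lem:stab} on $[r,T]$.
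\end{proof}

Extend the output of \eqref{eq:scheme} to $[t_i,t_{i+1})$ by replacing $h$ with $r-t_i$ and $\Delta W_i$ with $W_r-W_{t_i}$, and put $Z^\pi=\hat Z$. Then $\Theta^\pi$ is an approximate solution with
\[
\rho_r\le3K\big(\kappa\sqrt h+|X^\pi_r-X^\pi_{t_i}|+|Y^\pi_r-Y^\pi_{t_i}|\big).
\]
The last two terms have $L^2$ norm at most $C\sqrt h\,(\kappa+\|\Theta^\pi_{t_i}\|)$. Hence
\begin{equation}\label{eq:res0}
\|\rho\|_{0,T}^2\le Ch\Big(\kappa^2+\sum_ih\|\Theta^\pi_{t_i}\|^2\Big).
\end{equation}
Now take $\Theta'=\Theta^\pi$, let $\Theta$ solve \eqref{eq:fbsde}, and put $D^\pi=S_{0,T}+I_{0,T}$, which is finite. Under Assumptions \ref{a1}--\ref{a3}, Lemma \ref{lem:mom} and \eqref{eq:res0} give
\begin{equation}\label{eq:res}
\|\rho\|_{0,T}\le C\sqrt h\,(\Lambda+D^\pi),\qquad F^\pi\le C\cE^\pi,\qquad \cE^\pi\le C\big((D^\pi)^2+\Lambda^2h\big).
\end{equation}

The converse needs one more lemma. Its use of the value function of the mismatch is in the spirit of the method of optimal control in \cite{MY}. By the scheme on $[s,T]$ we mean \eqref{eq:scheme} on the uniform partition of $[s,T]$ into $N$ steps.

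\begin{lem}\label{lem:dp}
Let Assumption \ref{a1} hold. Let $\Theta$ have zero residual on $[s,T]$ and deterministic initial values $(X_s,Y_s)=(x',y)$. For every $x$ there are network controls for the scheme on $[s,T]$, with $(X^\pi_s,Y^\pi_s)=(x,y)$, such that
\[
\limsup_{N\to\infty}\sqrt{F^\pi}\le\|g(X_T)-Y_T\|+C|x-x'|.
\]
\end{lem}

\begin{proof}
First take the adapted control $Z^\pi_{t_i}=\tilde Z_{t_i}$. The map $Z\mapsto Z^\pi$ is an orthogonal projection. It converges to the identity on bounded continuous adapted processes, which are dense, so $I_{s,T}\to0$. By \eqref{eq:fwd} and \eqref{eq:res0}, $\limsup S_{s,T}\le C|x-x'|$. This proves the bound for adapted controls.

It remains to show that, for fixed $N$, networks do as well. Put $V_N(x,y)=|g(x)-y|^2$ and
\[
q_i(x,y,z)=EV_{i+1}\big(x+bh+\sigma\Delta W_i,\;y-fh+z\Delta W_i\big),\qquad V_i=\inf_zq_i,
\]
with the coefficients evaluated at $(t_i,x,y,z)$. By induction, $\sqrt{q_i}$ and $\sqrt{V_i}$ are Lipschitz. By conditioning, every adapted control has $F^\pi\ge V_0(x,y)$.

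Let $\eps>0$ and suppose $\phi_0,\dots,\phi_{i-1}$ have been chosen. For a dense sequence $(z_j)$, the functions $\min_{j\le j_0}q_i(\cdot,z_j)$ decrease to $V_i$ as $j_0\to\infty$. Hence some bounded measurable $\phi_i$ satisfies
\[
Eq_i\big(X^\pi_{t_i},Y^\pi_{t_i},\phi_i(X^\pi_{t_i},Y^\pi_{t_i})\big)<EV_i(X^\pi_{t_i},Y^\pi_{t_i})+\eps/N.
\]
Networks are dense in $L^2$ of the law of $(X^\pi_{t_i},Y^\pi_{t_i})$, and $\sqrt{q_i}$ is Lipschitz, so $\phi_i$ may be taken to be a network. Summing over $i$ gives $F^\pi<V_0(x,y)+\eps$.
\end{proof}

\begin{thmbis}{thm:1}\label{thm:1p}
\begin{enumerate}[(a)]
\item Let Assumptions \ref{a1}--\ref{a3} hold. For $h\le h_0$, every adapted control satisfies
\[
C^{-1}F^\pi\le\cE^\pi\le C(\Lambda^2h+F^\pi).
\]
\item Let Assumption \ref{a1} hold and let $\sigma$ be independent of $z$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a Lipschitz decoupling field on $[0,T]$.
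\item There is a constant $C_0$ with the following property. For all $s<T$ and $x\in\R^m$, and every solution $\Theta$ on $[s,T]$ with $X_s=x$, there is a sequence $\eps_N\to0$ such that every network control for the scheme on $[s,T]$ started from $x$ satisfies
\[
\|Y_s-Y^\pi_s\|^2\le C_0F^\pi+\eps_N.
\]
\end{enumerate}
\end{enumerate}
\end{thmbis}

\begin{rem}
Condition (ii) is much weaker than the estimate in (a). It concerns only the initial value, it asks for no rate, and it does not presuppose that solutions exist.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:1p}]
(a) Lemma \ref{lem:stab} and \eqref{eq:res} give $D^\pi\le C\sqrt{F^\pi}+C\sqrt h\,(\Lambda+D^\pi)$. For $h\le h_0$ the last term is absorbed, and both inequalities follow from \eqref{eq:res}.

(b) If (i) holds, enlarge $K$ so that $L\le K$. Then \eqref{eq:gain} holds because $\ell=0$. Part (a) on $[s,T]$, whose constants are uniform in $s$, gives (ii).

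Assume (ii). Suppose a Lipschitz decoupling field $u$ exists on $[s,T]$ for some $s<T$, with any constant. Fix $x,x'$. Apply Lemma \ref{lem:dp} to the solution started from $x'$. It gives network controls started from $x$ with $Y^\pi_s=u(s,x')$ and $\limsup F^\pi\le C|x-x'|^2$, where $C$ depends only on Assumption \ref{a1} and $T$. Applying (ii) to the solution started from $x$, we obtain
\[
|u(s,x)-u(s,x')|^2\le C_0C|x-x'|^2.
\]
So $u(s,\cdot)$ has Lipschitz constant at most $L_*=\max(K,\sqrt{C_0C})$, whatever $s$ is. The same is true of $g$ at $s=T$. Let $\tau_0$ be given by Theorem \ref{thm:local} with $L=L_*$ and $\ell=0$. Solving on $[(s-\tau_0)^+,s]$ with terminal function $u(s,\cdot)$ and concatenating solutions extends $u$ to a Lipschitz decoupling field on $[(s-\tau_0)^+,T]$. Starting from $s=T$, we reach $0$ in finitely many steps.
\end{proof}

\section{Bounding the Minimized Objective Function}
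We first state a regularity estimate, whose proof is at the end of the section. It extends the estimate of J.~Zhang \cite{JZ} for decoupled equations, and that of \cite{BZ} for weakly coupled ones, to forward coefficients that depend on $z$.

\begin{lem}\label{lem:reg}
Let Assumptions \ref{a1} and \ref{a2} and condition \eqref{eq:gain} hold, and let $n=1$. For $h\le h_0$,
\[
\cR\coloneqq\sum_i\int_{t_i}^{t_{i+1}}\|Z_r-\tilde Z_{t_i}\|^2\,\rd r\le C\Lambda^2h.
\]
\end{lem}

\begin{thmbis}{thm:2}\label{thm:2p}
Under the assumptions of Lemma \ref{lem:reg}, for $h\le h_0$, every feedback control satisfies
\[
F^\pi+\cE^\pi\le C\big(\Lambda^2h+\|Y_0-\mu_0(\xi)\|^2+\cA\big),
\]
where
\[
\cA=\sum_ih\,\big\|E[\tilde Z_{t_i}\,|\,X^\pi_{t_i},Y^\pi_{t_i}]-\phi_i(X^\pi_{t_i},Y^\pi_{t_i})\big\|^2.
\]
Moreover, the infimum of $F^\pi+\cE^\pi$ over network controls is at most $C\Lambda^2h$.
\end{thmbis}

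\begin{rem}
Conversely, $\|Y_0-\mu_0(\xi)\|^2+\cA\le\cE^\pi$ by Jensen's inequality. So the objective function, the error, and the approximation error of the networks are equivalent up to $\Lambda^2h$. For $n>1$, the proof below gives the theorem with $\Lambda^2h+\cR$ in place of $\Lambda^2h$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:2p}]
For $\Xi\in L^2$, put $\Pi_i\Xi=h^{-1}E_{t_i}[\Xi\,\Delta W_i\tp]$. Then $\sum_i(\Pi_i\Xi)\Delta W_i$ is the orthogonal projection of $\Xi$ onto the discrete stochastic integrals, so
\begin{equation}\label{eq:bessel}
\sum_ih\|\Pi_i\Xi\|^2\le\|\Xi\|^2.
\end{equation}
Let $s<t$ be grid points and $\tau=t-s$. Write $S=S_{s,t}$ and $I=I_{s,t}$, and put
\[
\Xi=u(t,X_t)+\int_s^tf(r,\Theta_r)\,\rd r,\qquad \Xi^\pi=u(t,X^\pi_t)+\sum_{s\le t_j<t}f(t_j,\Theta^\pi_{t_j})h.
\]
Let $s\le t_i<t$. Since $\Xi=Y_s+\int_s^tZ\,\rd W$, we have $\Pi_i\Xi=\tilde Z_{t_i}$. The terms of $\Xi^\pi$ with $j<i$ do not contribute to $\Pi_i\Xi^\pi$. The other terms are functions of $(X^\pi_{t_i},Y^\pi_{t_i})$ and of the increments after $t_i$. So $\Pi_i\Xi^\pi$ is a function of $(X^\pi_{t_i},Y^\pi_{t_i})$, an observation taken from \cite[Lemma 5]{HL}. It follows that
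\[
\big\|\tilde Z_{t_i}-E[\tilde Z_{t_i}\,|\,X^\pi_{t_i},Y^\pi_{t_i}]\big\|\le\|\Pi_i(\Xi-\Xi^\pi)\|.
\]
By the triangle inequality and \eqref{eq:bessel}, $I\le\sqrt\cR+\sqrt\cA+\|\Xi-\Xi^\pi\|$. By \eqref{eq:fwdX} and \eqref{eq:fwdf},
\[
\|\Xi-\Xi^\pi\|\le L\|\delta X_s\|+L\ell I+C\sqrt\tau\,(S+I)+C\|\rho\|_{s,t}.
\]
Bound $S$ by \eqref{eq:fwd}. By \eqref{eq:gain}, the terms in $I$ can be absorbed when $\tau\le\tau_0$, which gives
\[
S+I\le C\big(\|\delta X_s\|+\|\delta Y_s\|+\sqrt\cR+\sqrt\cA+\|\rho\|_{0,T}\big).
\]
For $h\le\tau_0/2$, at most $2T/\tau_0+1$ such intervals cover $[0,T]$. Iterating from left to right, we get
\[
D^\pi\le C\big(\|\delta Y_0\|+\sqrt\cR+\sqrt\cA+\|\rho\|_{0,T}\big).
\]
The first claim now follows from \eqref{eq:res} and Lemma \ref{lem:reg}.

For the second claim, note that the $i$-th conditional expectation in $\cA$ depends only on $\mu_0,\phi_0,\dots,\phi_{i-1}$. Choosing the networks in this order and using their density in $L^2$, we can make $\|Y_0-\mu_0(\xi)\|^2+\cA$ as small as we wish.
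\end{proof}

\subsection{Proof of the Regularity Lemma}
The process $P$ below plays the role of $\nabla_xu(r,X_r)$. Its equation is a version of the characteristic BSDE of \cite{MWZZ}, which is quadratic in the martingale integrand when $\sigma$ depends on $z$.

\begin{proof}[Proof of Lemma \ref{lem:reg}]
\emph{Step 1: smoothing.} Put $L'=L+1/(2K^2)$, so that $L'\ell\le1-1/(2K)$, and take $\tau_0$ from Theorem \ref{thm:local}. It suffices to bound the part of $\cR$ between two grid points $s<t$ with $t-s\le\tau_0$. On $[s,t]$, the triple $\Theta$ solves the FBSDE with terminal function $G=u(t,\cdot)$.

Compose each of $b,\sigma,f,G$ with the projection onto the ball of radius $j$ in its target space, and mollify in $(x,y,z)$ at scale $1/j$. This preserves the Lipschitz and H\"older constants, and the values at the origin remain bounded by $C\kappa$. By Theorem \ref{thm:local}, Lemmas \ref{lem:stab} and \ref{lem:mom} apply to the new equation on $[s,t]$, uniformly in $j$. The original $\Theta$ is an approximate solution of the new equation. Its residual and terminal mismatch tend to zero in $L^2$ as $j\to\infty$, by dominated convergence. So the new solutions started from $X_s$ converge to $\Theta$. Since $\cR$ is continuous in $Z$, we may assume that $b,\sigma,f,G$ are bounded and have bounded first and second derivatives in $(x,y,z)$.

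\emph{Step 2: the adjoint equation.} For $(k,p,q)\in\R\times\R^m\times\R^{m\times d}$, let $H=kf+p\cdot b+\langle q,\sigma\rangle$. Evaluate its derivatives along $\Theta$ and consider
\[
\rd k=H_y\,\rd r+H_z\,\rd W,\quad k_s=1,\qquad \rd p=-H_x\,\rd r+q\,\rd W,\quad p_t=k_t\nabla G(X_t).
\]
This is a linear FBSDE. Its forward diffusion coefficient is $\ell$-Lipschitz in $q$, and its terminal function is $L$-Lipschitz. By Theorem \ref{thm:local} it has a solution, and comparison with the zero solution gives $|p|\le L'|k|$.

Write $\sigma_r=\sigma(r,\Theta_r)$. We claim that
\begin{equation}\label{eq:kz}
k_rZ_r=p_r\tp\sigma_r\qquad\text{almost everywhere.}
\end{equation}
Let $a=\alpha1_{(r_1,r_2]}$, where $s\le r_1<r_2\le t$ and $\alpha$ is a bounded $\cF_{r_1}$-measurable vector in $\R^d$. View $\Theta$ as a nonanticipative functional of the Brownian path, and let $\Theta^\eps$ be its value at the shifted path $W+\eps\int_s^\cdot a\,\rd r$. By Girsanov's theorem, the law of the shifted path has a density with moments of all orders. Since the coefficients are bounded, $\sup|X-X_s|$, $\sup|Y|$, and $\int|Z|^2$ also have moments of all orders. So $\Theta^\eps$ is square-integrable, uniformly in $\eps\in(0,1]$. It is an approximate solution with
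\[
\rho^b=\eps\,\sigma(r,\Theta^\eps)a,\qquad\rho^\sigma=0,\qquad\rho^f=-\eps Z^\eps a,
\]
and it satisfies $\delta X_s=0$, $\delta Y_s=0$, and $Y^\eps_t=G(X^\eps_t)$. By Lemma \ref{lem:stab}, $S_{s,t}+I_{s,t}=O(\eps)$.

Apply It\^o's formula to $p\cdot\delta X-k\,\delta Y$. The terms linear in $\delta\Theta$ cancel, both in the drift and at time $t$. Thus $E\int_s^t(p\cdot\rho^b+k\rho^f)\,\rd r$ equals a sum of Taylor remainders of $b,\sigma,f,G$, paired with $p,q,k,k_t$. Each remainder is bounded by $|\delta\Theta|$ (by $|\delta X_t|$ for $G$) times a bounded factor that tends to zero in measure. By Cauchy--Schwarz and dominated convergence, the sum is $o(\eps)$. Dividing by $\eps$ gives $E\int_s^t(p\tp\sigma_r-kZ)a\,\rd r=0$. As $a$ is arbitrary, \eqref{eq:kz} follows.

\emph{Step 3: an energy bound.} Let $\varsigma$ be the first zero of $k$, or $t$ if there is none. Before $\varsigma$, put $P=p/k$, so that $|P|\le L'$, and write
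\[
\rd k=k(\lambda\,\rd r+\theta\,\rd W),\qquad\rd P=\mu\,\rd r+Q\,\rd W.
\]
It\^o's formula for $p=kP$ gives $q=k(Q+P\theta)$ and $-H_x=k(\mu+\lambda P+Q\theta\tp)$. Since $|H_z|\le K|k|+K|p|+\ell|q|$, we have $|\theta|\le C+\ell|Q|+\ell L'|\theta|$. As $\ell L'\le1-1/(2K)$, this bounds $\theta$, then $q/k$, and then $\lambda$ and $H_x/k$:
\begin{equation}\label{eq:ric}
|\theta|+|\lambda|+|\mu+Q\theta\tp|\le C(1+|Q|).
\end{equation}
For $\gamma>0$, the drift of $e^{\gamma|P|^2}$ is $\gamma e^{\gamma|P|^2}\big(2P\cdot\mu+|Q|^2+2\gamma|P\tp Q|^2\big)$. By \eqref{eq:ric},
\[
2P\cdot\mu\ge-C(1+|Q|)-C|P\tp Q|(1+|Q|).
\]
By Young's inequality, for a large $\gamma$ depending only on $K$, the drift is at least $\gamma e^{\gamma|P|^2}(\frac12|Q|^2-C)$. Since $P$ is bounded, localization gives
\begin{equation}\label{eq:bmo}
E_r\int_{r\wedge\varsigma}^\varsigma|Q|^2\,\rd r'\le C\qquad(s\le r\le t).
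\end{equation}
In particular $\int_s^\varsigma(|\lambda|+|\theta|^2)\,\rd r<\infty$. Being a stochastic exponential, $k$ does not vanish at $\varsigma$. So $\varsigma=t$, and $P$ is defined on all of $[s,t]$.

\emph{Step 4: conclusion.} By \eqref{eq:kz}, $Z_r$ is almost everywhere the fixed point of $z\mapsto P_r\tp\sigma(r,X_r,Y_r,z)$, a contraction with factor $L'\ell$. Use this fixed point as the version of $Z_r$ for every $r$. Then $|\sigma_r|\le C(\kappa+|X_r|+|Y_r|)$, and for $r\in[t_i,t_{i+1}]$,
\[
|Z_r-Z_{t_i}|\le C\big(|P_r-P_{t_i}|\,|\sigma_{t_i}|+\kappa\sqrt h+|X_r-X_{t_i}|+|Y_r-Y_{t_i}|\big).
\]
By Lemma \ref{lem:mom}, the last three terms have $L^2$ norm at most $C\Lambda\sqrt h$. For the first, $|P|\le L'$ and $|\mu|\le C(1+|Q|^2)$, so It\^o's formula gives
\[
E_{t_i}|P_r-P_{t_i}|^2\le CE_{t_i}\int_{t_i}^{t_{i+1}}(1+|Q|^2)\,\rd r'.
\]
Let $M_i=\max_{s\le t_j\le t_i}|\sigma_{t_j}|^2$, with $M_i=0$ for $t_i<s$. Summation by parts over $s\le t_i<t$, \eqref{eq:bmo}, and Lemma \ref{lem:mom} give
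\[
\sum_iE\Big[M_i\int_{t_i}^{t_{i+1}}(1+|Q|^2)\Big]=\sum_iE\Big[(M_i-M_{i-1})\,E_{t_i}\!\int_{t_i}^t(1+|Q|^2)\Big]\le CE\max_iM_i\le C\Lambda^2.
\]
Hence $\sum_i\int_{t_i}^{t_{i+1}}\|Z_r-Z_{t_i}\|^2\,\rd r\le C\Lambda^2h$. This proves the lemma, because $\tilde Z_{t_i}$ is the best $\cF_{t_i}$-measurable approximation of $Z$ on $[t_i,t_{i+1}]$.
\end{proof}

\section{Networks of Polynomial Size}
In this section $b,\sigma,f$ do not depend on $z$, so Assumption \ref{a3} is automatic. The decoupling field is the probabilistic solution of the quasilinear system
\[
u_t+\tfrac12\operatorname{trace}\big(\sigma\sigma\tp(t,x,u)\nabla_x^2u\big)+b(t,x,u)\cdot\nabla_xu+f(t,x,u)=0,\qquad u(T,\cdot)=g.
\]
Measurable functions $\hat b,\hat\sigma,\hat f,\hat g$ are \emph{$\gamma$-accurate} if they differ from $b,\sigma,f$ by at most $\gamma(\kappa+|x|+|y|)$ and from $g$ by at most $\gamma(\kappa+|x|)$. The exact coefficients are an example. A \emph{sampler} is a random function of $x$ that draws Gaussian vectors and, once these are fixed, is a composition of affine maps and of $\hat b,\hat\sigma,\hat f,\hat g$ at deterministic times. Its \emph{cost} is the number of Gaussian vectors, coefficient evaluations, vector sums, scalar multiples, and products of a matrix with a Gaussian vector.

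\begin{thmbis}{thm:3}\label{thm:3p}
Let Assumptions \ref{a1} and \ref{a2} hold, with $b,\sigma,f$ independent of $z$.
\begin{enumerate}[(a)]
\item For each $\eta>0$ there is $C_\eta$, depending only on $K,T,\eta$, with the following property. For all $s\in[0,T]$ and $\eps\in(0,1]$, there is a sampler $\hat u$ of cost at most $C_\eta\eps^{-4-\eta}$ that, with any $(\eps/C_\eta)$-accurate coefficients, satisfies
\[
\|\hat u(x)-u(s,x)\|\le\eps(\kappa+|x|)\qquad\text{for all }x.
\]
\end{enumerate}
Suppose further that there are $B\ge1$ and $p\ge0$ such that, for all $\gamma\in(0,1]$ and $t$, the functions $b(t,\cdot),\sigma(t,\cdot),f(t,\cdot),g$ have $\gamma$-accurate networks of size at most $B\gamma^{-p}$. Put $D=m+n+d$, and let $C$ depend also on $p$.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item For all $s$, $\eps\in(0,1]$, and probability measures $\nu$ with finite second moment, there is a network $\psi$ of size at most $CBD^2\eps^{-5-p}$ with
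\[
\int|\psi-u(s,\cdot)|^2\,\rd\nu\le\eps^2\int(\kappa+|x|)^2\,\rd\nu.
\]
\item Suppose also that $n=1$ and that every solution has $Z_t=v(t,X_t)$, for a measurable function $v$ that is $K$-Lipschitz in $x$. For $h\le h_0$, there is a network control, each of whose networks has size at most $CBD^4h^{-7-p}$, such that $F^\pi+\cE^\pi\le C\Lambda^2h$.
\end{enumerate}
\end{thmbis}

\begin{rem}
The Lipschitz hypothesis in (c) is the one used in \cite[Theorem 6]{HL}. If $K$ is bounded while $B$ and $\Lambda$ grow polynomially in the dimension, then (c) gives any prescribed error with networks of size polynomial in the dimension and in the reciprocal of the error.
\end{rem}

The sampler is a multilevel Picard iteration, a method introduced in \cite{EHJK}. Coarser time grids for higher Picard levels were used in \cite{HJKN2} to approximate paths of decoupled equations. Obtaining networks by fixing the randomness follows \cite{GHJW,HJKN1}.

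The difficulty in the coupled case is that simulating $X$ requires the previous iterate at every time step. Done naively, this multiplies the cost by a power of $1/\eps$ at each Picard level. We avoid this by iterating on processes instead of functions. The difference of two consecutive iterates is then, up to sampling error, a semimartingale of small norm. Such a process can be frozen on a coarse grid with a small \emph{relative} error, and this needs no smoothness.

Fix an integer $M\ge16$, and put $\beta=2M^{-1/2}$ and $R=8M^2$. Call a time $t$ \emph{tractable with constant $A\ge1$} if, for each $l\ge0$, there is a sampler $G_l$ of cost at most $AR^l$ that satisfies
\[
\|G_l(x)-u(t,x)\|\le\beta^l(\kappa+|x|)\qquad\text{for all }x
\]
whenever the coefficients are $A^{-1}\beta^l$-accurate.

\begin{lem}\label{lem:mlp}
There are $\tau_M>0$ and $C_M\ge1$, depending only on $K,T,M$, such that if $t$ is tractable with constant $A$, then every $s\in[(t-\tau_M)^+,t)$ is tractable with constant $C_MA$.
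\end{lem}

\begin{proof}
Fix $x$, and put $w=\kappa+|x|$ and $\tau=t-s$. Let $\Theta$ be the solution started from $x$ at time $s$, and put
\[
U_r=u(t,X_t)+\int_r^tf(r',X_{r'},Y_{r'})\,\rd r',\qquad\text{so that}\qquad Y_r=E_rU_r.
\]
Let $\pi_l$ be the uniform grid on $[s,t]$ with $M^l$ steps, and let $\lfloor r\rfloor_l$ be its last point not after $r$.

\emph{Step 1: the algorithm.} We define processes $V^k$, constant on the cells of $\pi_k$. They are functions of $W$ and of auxiliary Gaussian vectors independent of $\cF_T$, and $V^k_r$ depends on $W$ only up to time $\lfloor r\rfloor_k$. Note that $E_r$ averages over the auxiliary vectors.

Put $V^0=0$ and $U^{-1}=0$. Given $V^l$, let $X^l$ be the Euler scheme on $\pi_l$ for
\[
\rd X^l=\hat b(r,X^l,V^l)\,\rd r+\hat\sigma(r,X^l,V^l)\,\rd W,\qquad X^l_s=x.
\]
With an independent copy of $G_l$, put
\[
U^l_r=G_l(X^l_t)+\int_r^t\hat f\big(\lfloor r'\rfloor_l,X^l_{\lfloor r'\rfloor_l},V^l_{r'}\big)\,\rd r',\qquad H^l=U^l-U^{l-1}.
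\]
The two terms of $H^l$ use the same path $W$ and independent auxiliary vectors. For a time $r$, let $H^{l,j}(r)$, $j\ge1$, be copies of $H^l_r$. Each is computed with fresh auxiliary vectors, on a path that follows $W$ up to time $r$ and then continues with fresh Brownian increments. Define
\[
V^k_r=\sum_{l=0}^{k-1}M^{-(k-l)}\sum_{j=1}^{M^{k-l}}H^{l,j}\big(\lfloor r\rfloor_{k-l}\big).
\]
When $V^k$ is computed, the coefficients are assumed $A^{-1}\beta^k$-accurate, which suffices for all levels $l\le k$.

\emph{Step 2: the Euler error.} For a process of the form $H_r=H_t+\int_r^t\dot H_{r'}\,\rd r'$, put $[H]=\|H_t\|+\sqrt\tau\,\|\dot H\|_{s,t}$. Then $\|H_r\|\le[H]$ for all $r$. Let
\[
e_l=\|V^l-Y\|_{s,t},\qquad a_l=[U^l-U].
\]
By Lemma \ref{lem:mom}, the accuracy of the coefficients, and $M^{-l/2}\le\beta^l\le1$, each coefficient of the Euler scheme at time $r$ differs from the exact one in $L^2$ by at most
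\[
C\big(\|X^l_{\lfloor r\rfloor_l}-X_{\lfloor r\rfloor_l}\|+\|V^l_r-Y_r\|+\beta^lw\big).
\]
The same bound holds for $\hat f$. Gr\"onwall's inequality gives $\max_{r\in\pi_l}\|X^l_r-X_r\|\le C(e_l+\beta^lw)$. Since $G_l$ is independent of $X^l_t$,
\[
\|G_l(X^l_t)-u(t,X_t)\|\le\beta^l(\kappa+\|X^l_t\|)+L\|X^l_t-X_t\|.
\]
Therefore, with $C_1$ depending only on $K$ and $T$,
\begin{equation}\label{eq:al}
a_l\le C_1(e_l+\beta^lw)\quad(l\ge0),\qquad a_{-1}+a_0\le C_1w.
\end{equation}

\emph{Step 3: the sampling and freezing errors.} Fix $l<k$, and write $H=H^l$, $J=M^{k-l}$, and $r_0=\lfloor r\rfloor_{k-l}$. Note that $[H]\le a_l+a_{l-1}$. Given $\cF_{r_0}$, the variables $H^{l,j}(r_0)$ are independent and identically distributed with mean $E_{r_0}H_{r_0}$. So their average is within $J^{-1/2}[H]$ of this mean in $L^2$.

Next, $\int_s^{r_0}\dot H$ depends only on the auxiliary vectors and on $W$ up to time $r_0$. Hence
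\[
E_rH_r-E_{r_0}H_{r_0}=(E_r-E_{r_0})H_s-E_r\int_{r_0}^r\dot H_{r'}\,\rd r'.
\]
The last term has $L^2$ norm at most $(\tau/J)^{1/2}\|\dot H\|_{s,t}\le J^{-1/2}[H]$. For the other term, the orthogonality of martingale increments over the $J$ cells gives
\[
\int_s^t\|(E_r-E_{r_0})H_s\|^2\,\rd r\le\frac\tau J\|H_s\|^2\le\frac\tau J[H]^2.
\]
So the $l$-th summand of $V^k$ is within $3(\tau/J)^{1/2}[H^l]$ of $r\mapsto E_rH^l_r$ in the norm $\|\cdot\|_{s,t}$. At $r=s$ only the sampling error occurs. Finally,
\[
\sum_{l<k}E_rH^l_r=E_rU^{k-1}_r=Y_r+E_r(U^{k-1}_r-U_r).
\]
We conclude that $e_k\le\sqrt\tau\,\epsilon_k$ and $\|V^k_s-u(s,x)\|\le\epsilon_k$, where
\[
\epsilon_k=a_{k-1}+3\sum_{l=0}^{k-1}(\beta/2)^{k-l}(a_l+a_{l-1}).
\]

\emph{Step 4: induction.} Choose $\tau_M$ so that $14C_1\sqrt{\tau_M}\le\beta$. We claim that $a_l\le2C_1w\beta^l$ for all $l\ge-1$. By \eqref{eq:al} this holds for $l\le0$. If it holds for $l<k$, then
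\[
\epsilon_k\le2C_1w\beta^{k-1}\Big(1+6\sum_{i\ge1}2^{-i}\Big)=14C_1w\beta^{k-1}.
\]
Thus $e_k\le\beta^kw$, and \eqref{eq:al} gives the claim for $l=k$. In particular,
\begin{equation}\label{eq:Vk}
\|V^k_s-u(s,x)\|\le14C_1\beta^{k-1}w\qquad(k\ge1).
\end{equation}

\emph{Step 5: the cost.} The computation of $V^k$, $X^k$, and $U^k$ uses $W$ only on $\pi_k$. Indeed, a copy of $H^l$ needs its path on $\pi_l$ and branches from $W$ at a point of $\pi_{k-l}$, and both grids lie in $\pi_k$. Let $c_k$ be the cost of this computation, with $c_{-1}=0$. Level $l$ uses $M^{k-l}$ copies at each of $M^{k-l}$ times, so
\[
c_k\le\sum_{l=0}^{k-1}M^{2(k-l)}\big(c_l+c_{l-1}+CM^l\big)+C(k+1)M^k+AR^k.
\]
If $c_l\le\bar cR^l$ for $l<k$, the right side is at most $(\frac27\bar c+CA)R^k$. By induction, $c_k\le CAR^k$.

The map $x\mapsto V^k_s$ is a sampler, since the Gaussian vectors do not depend on $x$. Choose $l_0\ge1$ with $14C_1\beta^{l_0-1}\le1$. By \eqref{eq:Vk}, the samplers $V_s^{l+l_0}$, $l\ge0$, show that $s$ is tractable with constant $C_MA$, where $C_M=CR^{l_0}+\beta^{-l_0}$.
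\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3p}]
(a) The time $T$ is tractable with constant $1$, by taking $G_l=\hat g$. Applying Lemma \ref{lem:mlp} at most $T/\tau_M+1$ times shows that every $s$ is tractable with a constant $A$ depending only on $K,T,M$. Take the least $l$ with $\beta^l\le\eps$. The cost of $G_l$ is at most $AR\,\eps^{-\log R/\log(1/\beta)}$, and accuracy $A^{-1}\beta\eps$ of the coefficients suffices. The exponent $\log R/\log(1/\beta)$ tends to $4$ as $M\to\infty$.

(b) Take $\eta=1$ in (a), and use networks as coefficients. Each vector operation needs $O(D^2)$ nodes and edges, so every realization of $\hat u$ is a network of the stated size. By Fubini's theorem, some realization satisfies the stated bound.

(c) We may assume $h\le1$. Let $X^{i,x}$ be the forward component of the solution started from $x$ at time $t_i$, and put
\[
v_i(x)=h^{-1}E\int_{t_i}^{t_{i+1}}v(r,X^{i,x}_r)\,\rd r.
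\]
By Lemma \ref{lem:stab}, $v_i$ is $C$-Lipschitz. By the Markov property, $\tilde Z_{t_i}=v_i(X_{t_i})$. Also $v_i(x)=h^{-1}E[\Xi\,\Delta W_i\tp]$, where $\Xi=u(t_{i+1},X^{i,x}_{t_{i+1}})+\int_{t_i}^{t_{i+1}}f\,\rd r$ along this solution.

Take independent samplers $\hat u_i$ and $\hat u_{i+1}$ at times $t_i$ and $t_{i+1}$, with $\eps=h$, and put
\[
\Psi=\hat u_{i+1}\big(x+\hat\sigma(t_i,x,\hat u_i(x))\Delta W_i\big),\qquad w=\kappa+|x|.
\]
By Lemma \ref{lem:mom}, the argument of $\hat u_{i+1}$ is within $Chw$ of $X^{i,x}_{t_{i+1}}$ in $L^2$, and so $\|\Psi-\Xi\|\le Chw$. By \eqref{eq:bessel}, the mean of $h^{-1}\Psi\Delta W_i\tp$ is within $C\sqrt h\,w$ of $v_i(x)$. Since $E[\Psi^2\,|\,\Delta W_i]\le Cw^2(1+|\Delta W_i|^2)$, its second moment is at most $Cw^2d^2/h$. The average $\Phi_i$ of $\lceil d^2h^{-2}\rceil$ independent copies is thus a random network of the stated size with
\[
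\|\Phi_i(x)-v_i(x)\|\le C\sqrt h\,(\kappa+|x|)\qquad\text{for all }x.
\]

Choose $\mu_0$ by (b), with $\eps=h$ and $\nu$ the law of $\xi$. Then choose $\phi_0,\phi_1,\dots$ in turn. The law of $X^\pi_{t_i}$ is fixed by the earlier choices, so some realization $\phi_i$ of $\Phi_i$ satisfies $\|(\phi_i-v_i)(X^\pi_{t_i})\|\le C\sqrt h\,(\kappa+\|X^\pi_{t_i}\|)$. It follows that
\[
\|Z^\pi_{t_i}-\tilde Z_{t_i}\|\le C\big(\|\delta X_{t_i}\|+\Lambda\sqrt h\big).
\]
With Lemma \ref{lem:reg}, this gives $I_{0,t_k}^2\le C\Lambda^2h+Ch\sum_{i<k}S_{0,t_i}^2$. By \eqref{eq:fwd} and the discrete Gr\"onwall inequality, $D^\pi\le C(\Lambda\sqrt h+\|\rho\|_{0,T})$. The claim follows from \eqref{eq:res}.
\end{proof}

\section{Examples}
\subsection{Unique Solvability Is Not Enough}
Let $m=d=1$ and $n=2$, and consider
\[
\rd X=Y^1\,\rd t,\qquad\rd Y^1=-X\,\rd t+Z^1\,\rd W,\qquad\rd Y^2=Z^2\,\rd W,\qquad Y_T=(0,|X_T|).
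\]
For $T<\pi/2$, the function $u(t,x)=\big(x\tan(T-t),\,|x|/\cos(T-t)\big)$ is a Lipschitz decoupling field, and Theorem \ref{thm:1p}(a) applies.

Now let $T>\pi/2$ with $\cos T\ne0$. Every triple with zero residual and $X_0=\xi$ satisfies
\begin{align*}
X_T&=\xi\cos T+Y^1_0\sin T+\int_0^T\sin(T-r)Z^1_r\,\rd W_r,\\
Y^1_T&=-\xi\sin T+Y^1_0\cos T+\int_0^T\cos(T-r)Z^1_r\,\rd W_r.
\end{align*}
The condition $Y^1_T=0$ forces $Z^1=0$ and $Y^1_0=\xi\tan T$. So the FBSDE has exactly one solution for every $\xi$, and for $\xi=0$ this solution is zero.

Let $\xi=0$. Take $Y^1_0=0$, and let $Z^1$ equal $\eps^{-1/2}$ on $[T-\pi/2-\eps,\,T-\pi/2]$ and $0$ elsewhere. Then $\|Y^1_T\|\le\eps$, while $X_T$ is a centered Gaussian variable whose variance tends to $1$ as $\eps\to0$. Put $Y^2_t=E_t|X_T|$. Lemma \ref{lem:dp} and a diagonal argument give network controls such that, as $N\to\infty$,
\[
F^\pi\to0\qquad\text{and}\qquad Y^\pi_0\to\big(0,\sqrt{2/\pi}\big)\ne Y_0.
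\]
So a failure of the kind observed in \cite{AAO} provably occurs for an equation that is globally Lipschitz and uniquely solvable.

\subsection{The Order \texorpdfstring{$h$}{h} Is Optimal}
Let $m=n=d=1$, $b=f=0$, $\sigma=1$, and $\xi=0$. If $g(x)=x$, the control $Y^\pi_0=0$, $Z^\pi=1$ has $F^\pi=0$ and $\cE^\pi\ge h$. So the term $h$ in Theorem \ref{thm:1p}(a) cannot be improved.

If $g(x)=\sin x$, then $Z_t=e^{-(T-t)/2}\cos W_t$. Every adapted control has $F^\pi\ge\|Z-\hat Z\|^2_{0,T}\ge\cR$, and
\[
\frac{\cR}h\to\frac12\int_0^Te^{-(T-t)}E\sin^2W_t\,\rd t>0.
\]
So the order in Lemma \ref{lem:reg} and Theorem \ref{thm:2p} cannot be improved either.

\end{document}
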